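\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{Rationally connected leaves via colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Bogomolov-McQuillan and Kebekus-Sol\'a Conde-Toma, a
  foliation that is ample along a curve has algebraic leaves through
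  the points of that curve, and the general such leaf has rationally
  connected closure. We give a direct proof. A chain of rational
  curves joining two prescribed points is obtained in a single
  degeneration, by letting pairs of marked points collide on a
  Frobenius pull-back of the curve. The proof uses no rationally
  connected quotient, and needs neither the theorem of
  Graber-Harris-Starr nor the Bend-and-Break theorem of Miyaoka-Mori.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Miyaoka discovered in \cite{Miy85} that positivity of a foliation
forces its leaves to contain rational curves. Bogomolov and McQuillan
\cite{BM} saw that the leaves should then be algebraic and rationally
connected. The aim of this note is a short proof of their theorem, in
the form established by Kebekus, Sol\'a Conde and Toma.

\begin{thm}[{\cite[thm.~0.1]{BM}, \cite[thm.~1]{KST}}]\label{thm:main}
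  Let $\sF \subset T_X$ be a possibly singular foliation on a normal
  complex projective variety $X$, and let $C$ be a complete curve in
  the smooth locus of $X$. Suppose that $\sF$ is regular along $C$ and
  that $\sF|_C$ is ample. Then the leaf through every point of $C$ is
  algebraic, and the leaf through a general point of $C$ has
  rationally connected closure.
\end{thm}

Algebraicity follows from a well-known count of sections, which we
include. It leaves us with a fibration over a curve, and the substance
of Theorem~\ref{thm:main} lies in the following statement.

\begin{thm}\label{thm:fibration}
  Let $\pi: V \to B$ be a morphism from a smooth complex projective
  variety to a smooth projective curve, and let $\sigma$ be a section
  whose normal bundle $\sigma^*T_{V|B}$ is ample. Then, for all but
  finitely many $b \in B$, any two points of the fiber $V_b$ are
  joined by a chain of rational curves in $V_b$.
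\end{thm}

The proof of this in \cite{KST} is indirect. One forms the maximal
rationally connected fibration of $V$ and supposes that its base is
not a curve. One then deforms curves modulo $p$ away from the
indeterminacy locus, maps them to the base, and applies the
Bend-and-Break theorem of Miyaoka-Mori \cite{MM86} there. This shows
that the base is uniruled, contrary to the theorem of
Graber-Harris-Starr \cite{GHS03}. The latter theorem also underlies
Gounelas' treatment of the case $\sF = T_X$, \cite{Gou16}, and
Campana-P\u{a}un's version for movable classes, \cite{CP19}.

We construct the chains instead. Suppose that maps from a fixed curve
can send two points $c$, $c'$ to prescribed points $x$, $y$. If $c'$
tends to $c$, the limit map acquires a tree of rational curves over
$c$, and this tree passes through both $x$ and $y$. In characteristic
$p$, the Frobenius morphism allows us to do this for a number of pairs
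that is proportional to $p$, using maps whose degree is also
proportional to $p$. One of the trees therefore has degree bounded
independently of $p$, which is what is needed to return to
characteristic zero.

Colliding marked points were used by Jovinelly, Lehmann and Riedl
\cite{JLR25} to produce rational curves of low degree through one
point. What we add is that both points of each pair can be prescribed,
and that this makes the quotient and \cite{GHS03} unnecessary.

The only result on rational curves that we quote is the following
standard one. It serves to pass from chains to irreducible curves in
the last step. It is needed in \cite{KST} as well, since it is the
reason why the fibers of the quotient are rationally connected.

\begin{fact}[{\cite[thm.~2.1]{KMM92}, \cite[IV.3.6, IV.3.10]{K96}}]\label{fact:kmm}
  If any two points of a smooth complex projective variety are joined
  by a chain of rational curves, then the variety is rationally
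  connected: two general points lie on one irreducible rational curve.
\end{fact}

\subsection{Outline of the paper}

Section~\ref{sec:bundles} contains two estimates for an ample bundle
on a curve, one for each half of Theorem~\ref{thm:main}. The collision
argument is Proposition~\ref{prop:collision} in
Section~\ref{sec:deform}. Both theorems are proved in
Section~\ref{sec:proof}, and the origins of the individual steps are
recorded in Section~\ref{sec:attr}. Besides Fact~\ref{fact:kmm}, we
use only general tools: Frobenius' integrability theorem, resolution
of singularities, Hilbert schemes, and Chevalley's constructibility
theorem. Varieties are irreducible throughout.

\section{Two estimates for vector bundles on curves}
\label{sec:bundles}

In this section $B$ is a smooth projective curve of genus $g$ over an
algebraically closed field $k$, and $E$ is a vector bundle of rank
$r \geq 1$ on $B$. We fix a point $b_0 \in B$ and an integer
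$\ell \geq 1$, and assume that
\begin{equation}\label{eq:gg}
  S^\ell E \otimes \sO_B(-b_0) \text{ is globally generated.}
\end{equation}
Every ample bundle satisfies~\eqref{eq:gg} for some $\ell$,
\cite[thm.~6.1.10]{Laz04}. Ampleness will be used in no other way.

\begin{lem}[Sections in characteristic zero]\label{lem:count}
  If $k = \bC$ and $L$ is a line bundle of degree $d \geq 0$ on $B$,
  then
  $$
  \sum_{j \geq 0} h^0\bigl(B, S^j(E^\vee) \otimes L\bigr)
  \leq (d+1) \binom{\ell d + r}{r}.
  $$
\end{lem}

\begin{proof}
  Let $M$ be a line bundle such that $S^j(E^\vee) \otimes M$ has a
  non-zero section. The $\ell$-th power of this section gives a
  non-zero map $S^{j\ell}E \to M^{\otimes \ell}$. The bundle
  $S^{j\ell}E \otimes \sO_B(-jb_0)$ is globally generated, being a
  quotient of the $j$-th tensor power of the bundle in~\eqref{eq:gg}.
  Hence $\ell \cdot \deg M \geq j$.

  Taking $M = L$, we see that only the terms with $j \leq \ell d$
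  contribute to the sum. Taking $M = L(-D)$, where $D$ consists of
  $d+1$ points, we see that a section is determined by its values on
  $D$. The $j$-th term is thus at most $(d+1) \cdot \rank S^jE$, and
  these ranks add up to $\binom{\ell d + r}{r}$.
\end{proof}

If $k$ has characteristic $p > 0$, we write $F : B' \to B$ for the
$k$-linear Frobenius morphism. It is bijective of degree $p$, and $B'$
is again a smooth projective curve of genus $g$.

\begin{lem}[Vanishing in characteristic $p$]\label{lem:vanishing}
  If $D$ is a divisor on $B'$ with $\ell \cdot (2g-2+\deg D) < p$,
  then $H^1\bigl(B', F^*E(-D)\bigr) = 0$.
\end{lem}

\begin{proof}
  Otherwise, Serre duality gives a non-zero map
  $F^*E \to \omega_{B'}(D)$, and hence a non-zero map
  $$
  F^*\bigl(S^\ell E \otimes \sO_B(-b_0)\bigr) \to
  \omega_{B'}(D)^{\otimes \ell} \otimes F^*\sO_B(-b_0).
  $$
  Its source is globally generated, while its target is a line bundle
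  of negative degree. This is impossible.
\end{proof}

\section{Deformations of curves through given points}
\label{sec:deform}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let
$\pi : V \to B$ be a morphism from a smooth projective variety of
dimension $r+1$ onto a smooth projective curve, and let
$F : B' \to B$ be as above. Degrees of curves in $V$ are measured with
a fixed ample line bundle $A$.

We denote by $\Hom_B(B',V)$ the scheme of morphisms $s : B' \to V$
with $\pi \circ s = F$. A subvariety $H$ of this scheme comes with
evaluation maps
$$
\ev_n : H \times (B')^n \to V^n, \qquad
(s, c_1, \ldots, c_n) \mapsto \bigl(s(c_1), \ldots, s(c_n)\bigr).
$$
The first step is ordinary deformation theory.

\begin{lem}[Passing through general points]\label{lem:dominant}
  Let $s_0 \in \Hom_B(B',V)$ be such that $\pi$ is smooth along
  $s_0(B')$, and set $N := s_0^*T_{V|B}$. Let $n \geq 1$, and assume
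  that $H^1\bigl(B', N(-D)\bigr) = 0$ whenever $D$ is a sum of $n$
  distinct points. Then $s_0$ has an open neighborhood $H$ which is a
  quasi-projective variety, and for which $\ev_n$ is dominant.
\end{lem}

\begin{proof}
  The scheme $\Hom_B(B',V)$ parametrizes the sections of
  $V \times_B B' \to B'$, and is open in the Hilbert scheme of
  $V \times_B B'$. The section given by $s_0$ lies in the smooth locus
  of the projection, so it is regularly embedded, with normal bundle
  $N$. We have $H^1(N) = 0$, as this group is a quotient of
  $H^1(N(-D))$. The Hilbert scheme is therefore smooth at $s_0$, with
  tangent space $H^0(N)$, \cite[sect.~I.2]{K96}. Let $H$ be a smooth
  irreducible neighborhood of $s_0$ in $\Hom_B(B',V)$.

  For distinct points $c_1, \ldots, c_n \in B'$, consider the map
  $$
  H \to V_{F(c_1)} \times \cdots \times V_{F(c_n)}, \qquad
  s \mapsto \bigl(s(c_1), \ldots, s(c_n)\bigr).
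  $$
  The target is smooth of dimension $nr$ at the image of $s_0$. The
  differential at $s_0$ is the restriction map
  $H^0(N) \to \bigoplus_i N|_{c_i}$, which is surjective by
  assumption. So the image of $H$ has dimension $nr$. Consequently,
  the closure of the image of $\ev_n$ meets the general fiber of
  $V^n \to B^n$ in dimension $nr$. This closure thus has dimension
  $nr + n = \dim V^n$, and equals $V^n$.
\end{proof}

The next definition will be used in all characteristics.

\begin{defn}
  Let $e \geq 0$. Two points $x, y$ of a fiber $V_b$ are
  \emph{$e$-linked} if $x = y$, or if there are non-constant morphisms
  $f_1, \ldots, f_q : \bP^1 \to V_b$ with
  $$
  f_1(0) = x, \qquad f_i(\infty) = f_{i+1}(0) \text{ for } i<q, \qquad
  f_q(\infty) = y, \qquad \sum_i \deg f_i^*A \leq e.
  $$
\end{defn}

We come to the main point.

\begin{prop}[Collision]\label{prop:collision}
  Let $H \subset \Hom_B(B',V)$ be a quasi-projective variety of
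  morphisms of degree $d$, and assume that $\ev_{2m}$ is dominant for
  some $m \geq 1$. Let $b_1, \ldots, b_m \in B$ be distinct, and let
  $x_i, y_i \in V_{b_i}$ be arbitrary points. Then $x_i$ and $y_i$ are
  $(d/m)$-linked for at least one $i$.
\end{prop}

\begin{proof}
  Since $\ev_{2m}$ is dominant, the point
  $v := (x_1, y_1, \ldots, x_m, y_m)$ is a limit of its values along a
  curve. That is, there are a smooth curve $T$, a point $0 \in T$, and
  a morphism
  $$
  T \setminus \{0\} \to H \times (B')^{2m}, \qquad
  t \mapsto \bigl(s_t, c_1(t), c'_1(t), \ldots, c_m(t), c'_m(t)\bigr),
  $$
  such that the maps $t \mapsto s_t(c_i(t))$ and
  $t \mapsto s_t(c'_i(t))$ extend to $T$ with values $x_i$ and $y_i$
  at $0$. To find $T$, close up the graph of $\ev_{2m}$ in
  $\overline H \times (B')^{2m} \times V^{2m}$, where $\overline H$ is
  a projective closure of $H$. This closure surjects onto $V^{2m}$.
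  Choose an irreducible curve in it that passes through a point over
  $v$ and meets the graph, then normalize and shrink.

  The maps $c_i$ and $c_i'$ extend to $T$, and
  $F(c_i(0)) = b_i = F(c'_i(0))$. As $F$ is injective, the marked
  points collide in pairs:
  $$
  c_i(0) = c'_i(0) =: \gamma_i.
  $$

  The rational map $T \times B' \dashrightarrow V$,
  $(t,c) \mapsto s_t(c)$, is defined wherever $t \neq 0$. We resolve
  it by a sequence of point blow-ups
  $\varepsilon : \Sigma \to T \times B'$, all lying over $t = 0$, and
  obtain a morphism $\psi : \Sigma \to V$ with
  $\pi \circ \psi = F \circ \pr_2 \circ \varepsilon$. The set
  $$
  R_i := \varepsilon^{-1}(0, \gamma_i)
  $$
  is a point or a connected union of smooth rational curves, and
  $\psi(R_i) \subset V_{b_i}$.

  The graphs of $c_i$ and $c'_i$ lift to sections $T \to \Sigma$,
  because $\varepsilon$ is proper and is an isomorphism over
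  $t \neq 0$. At $t = 0$ both sections pass through $R_i$, at points
  which $\psi$ sends to $x_i$ and $y_i$, respectively. Join these
  points by a shortest chain of components of $R_i$, and omit the
  components that $\psi$ contracts. This shows that $x_i$ and $y_i$
  are $e_i$-linked, where $e_i$ is the degree of $\psi^*A$ on the
  reduced curve $R_i$, or $e_i = 0$ if $R_i$ is a point.

  Finally, the $R_i$ are disjoint subsets of the fiber $\Sigma_0$ of
  $\Sigma \to T$, and $\psi^*A$ has non-negative degree on every
  component of this fiber. For $t \neq 0$ we get
  $$
  e_1 + \cdots + e_m \leq \psi^*A \cdot \Sigma_0
  = \psi^*A \cdot \Sigma_t = d.
  $$
  Hence $e_i \leq d/m$ for some $i$.
\end{proof}

\section{Proof of Theorems~\ref*{thm:main} and~\ref*{thm:fibration}}
\label{sec:proof}

In Sections~\ref{sec:graph}--\ref{sec:model} we show that the leaves
are algebraic, and reduce Theorem~\ref{thm:main} to
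Theorem~\ref{thm:fibration}. The latter is proved in
Sections~\ref{sec:modp}--\ref{sec:charp}.

\subsection{Passage to the graph of the curve}
\label{sec:graph}

We use the notation of Theorem~\ref{thm:main}, and may assume that $C$
is irreducible and that $r := \rank \sF \geq 1$. Leaves are taken in
the open set $X^\circ \supset C$ where $X$ is smooth and $\sF$ is
regular. Their closures are Zariski closures in $X$, and a leaf is
algebraic if its closure has dimension $r$.

Let $\nu : B \to C$ be the normalization. The bundle $E := \nu^*\sF$
is ample, since $\nu$ is finite. Write $\pi : B \times X \to B$ for
the projection, and $\sigma := (\id, \nu)$ for the section given by
the graph of $\nu$.

By Frobenius' theorem, $X^\circ$ is covered by analytic open sets $U$
carrying submersions $u : U \to \bC^{\dim X - r}$ with
$\ker du = \sF|_U$. The equation $u(x) = u(\nu(b))$ defines a
submanifold of $\nu^{-1}(U) \times U$. Its germ along the graph does
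not depend on $u$, so these germs glue. We obtain a connected, locally
closed complex submanifold
$$
\sigma(B) \subset W \subset B \times X^\circ
$$
of dimension $r+1$, which is submersive over $B$. Near $\sigma(b)$,
the fiber $W_b$ is an open piece of the leaf through $\nu(b)$. In
particular, the normal bundle of $\sigma(B)$ in $W$ is
$\sigma^*T_{W|B} = E$.

\subsection{Algebraicity}
\label{sec:alg}

Let $Y \subset B \times X$ be the Zariski closure of $W$. It is
irreducible, because $W$ is a connected manifold. Let $M$ be an ample
line bundle on $Y$. A non-zero section of $M^{\otimes n}$ does not
vanish identically on $W$, so its restriction to $W$ vanishes to some
finite order $j$ along $\sigma(B)$. Its leading term is then a
non-zero section of $S^j(E^\vee) \otimes \sigma^*M^{\otimes n}$.
Filtering by the order of vanishing and applying
Lemma~\ref{lem:count}, we find
$$
h^0(Y, M^{\otimes n}) \leq \sum_{j \geq 0}
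h^0\bigl(B, S^j(E^\vee) \otimes \sigma^*M^{\otimes n}\bigr)
= O(n^{r+1}).
$$
Hence $\dim Y = r+1$, and every fiber $Y_b \subset X$ has dimension
$r$. The fiber $Y_b$ contains an open piece of the leaf through
$\nu(b)$. By the identity theorem it contains the whole leaf, which is
therefore algebraic. This is the first assertion of
Theorem~\ref{thm:main}.

\subsection{Rational connectedness: reduction to a fibration}
\label{sec:model}

Since $\dim W = \dim Y$, the germ of $W$ at any of its points is a
smooth analytic branch of $Y$. Normalization separates the branches
and leaves the smooth ones unchanged, so $W$ lifts to an analytic open
subset of the normalization of $Y$. Let $V$ be a projective resolution
of this normalization which is an isomorphism over its smooth locus.
Then $W$ is an open subset of $V$. Thus $\sigma$ lifts to a section of
$V \to B$, algebraic by GAGA, whose normal bundle is $E$.

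Grant Theorem~\ref{thm:fibration}. For general $b \in B$, the fiber
$V_b$ is then smooth, and any two of its points are joined by a chain
of rational curves. In particular it is connected, and by
Fact~\ref{fact:kmm} it is rationally connected. Its image in $X$ is a
rationally connected variety of dimension at most $r$, and contains an
open piece of the leaf through $\nu(b)$. This image is therefore the
closure of that leaf, which proves Theorem~\ref{thm:main}.

\subsection{Rational connectedness: passage to characteristic $p$}
\label{sec:modp}

It remains to prove Theorem~\ref{thm:fibration}, where we may assume
$\dim V \geq 2$. Note that $\pi$ is smooth along $\sigma(B)$, because
$d\pi \circ d\sigma = \id$. Choose $b_0$ and $\ell$ such that
$E := \sigma^*T_{V|B}$ satisfies~\eqref{eq:gg}, and choose an ample
line bundle $A$ on $V$. Let $g$ be the genus of $B$, and set
$$
a := \deg \sigma^*A, \qquad e := 4 \ell a.
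$$
Call a point $b$ of the base \emph{bad} if $V_b$ contains two points
that are not $e$-linked. We will show that $B$ has only finitely many
bad points.

Spread $V$, $B$, $\pi$, $\sigma$, $A$ and $b_0$ out over the spectrum
$S$ of a finitely generated subring of $\bC$. After shrinking $S$, we
may assume the following.
\begin{itemize}
\item The schemes $V_S$ and $B_S$ are smooth and projective over $S$,
  with geometrically irreducible fibers, and $A$ is relatively ample.
\item The morphism $\pi$ is smooth along $\sigma(B_S)$,
  and~\eqref{eq:gg} holds on all geometric fibers.
\item Every prime $p < 4\ell g$ is invertible on $S$.
\end{itemize}
The numbers $g$ and $a$ are then the same on all geometric fibers.

\begin{prop}\label{prop:charp}
  Let $\Spec k \to S$ be a geometric point of characteristic $p>0$.
  Then the curve $B_k$ has only finitely many bad points.
\end{prop}

We first deduce Theorem~\ref{thm:fibration}. Morphisms of degree at
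most $e$ from $\bP^1$ to fibers of $\pi$ are parametrized by a scheme
of finite type over $B_S$, \cite[4(c)]{Gro61}. The same holds for
chains of degree at most $e$, since they have at most $e$ members. By
Chevalley's theorem, the $e$-linked pairs are thus the geometric
points of a constructible subset of $V_S \times_{B_S} V_S$. The image
$Z \subset B_S$ of its complement is again constructible, and a
geometric point of $B_S$ is bad exactly if it lies over $Z$.

Suppose that $Z$ were dense in the integral scheme $B_S$. It would
then contain a non-empty open set $U$. A closed point of $U$ has
finite residue field, so $U_k$ is non-empty for some geometric point
$\Spec k \to S$ of positive characteristic. All of the infinitely many
points of $U_k$ are bad, contrary to Proposition~\ref{prop:charp}.
Hence $Z$ is not dense. As $B \to B_S$ is dominant, the preimage of
$Z$ in the complex curve $B$ is finite. This gives
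Theorem~\ref{thm:fibration}.

\subsection{Rational connectedness: proof of Proposition~\ref*{prop:charp}}
\label{sec:charp}

We work over $k$ and drop the index. Put $m := \lceil p/(4\ell)
\rceil$. Since $p \geq 4 \ell g$, we have
$$
\ell \cdot (2g - 2 + 2m) < 2\ell g + \frac p2 \leq p.
$$
By Lemma~\ref{lem:vanishing}, the morphism $s_0 := \sigma \circ F$
satisfies the assumptions of Lemma~\ref{lem:dominant} with $n = 2m$.
We obtain a variety $H$ for which $\ev_{2m}$ is dominant. All its
members have the same degree as $s_0$, namely $d = pa$, and
$$
\frac dm = \frac{pa}{m} \leq 4\ell a = e.
$$
If there were $m$ distinct bad points, we could choose over each of
them a pair of points that is not $e$-linked. This is excluded by
Proposition~\ref{prop:collision}. So there are fewer than $m$ bad
points, which proves Proposition~\ref{prop:charp} and with it both
theorems. \qed

\subsection{Attributions}
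\label{sec:attr}

The manifold $W$, and the use of its ample normal bundle to prove
algebraicity, are due to Bogomolov-McQuillan \cite{BM} and Bost
\cite{Bost01}. The count of sections in Lemma~\ref{lem:count} and
Section~\ref{sec:alg} is the classical one, going back to Hartshorne
\cite{Ha68}. Nothing in Sections~\ref{sec:graph}--\ref{sec:model} is
new.

Reduction modulo $p$ and the use of Frobenius to make a curve move are
Mori's \cite{Mori79}. Bounding a degree by breaking off many rational
curves at once goes back to \cite{MM86}. Lemma~\ref{lem:vanishing} is
a variant of the vanishing result of \cite{KST} and has essentially
the same proof. The idea of deforming $\sigma \circ F$ relative to $B$
is also taken from there.

The closest precedent for Proposition~\ref{prop:collision} is the
Bend-and-Shatter lemma, \cite[lem.~2.1]{JLR25}. There, one point of
each colliding pair is sent to a fixed point and the other to a
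general hyperplane section, so that the resulting tree is not
contracted. For an application of \cite{JLR25} to the degree of a
single rational curve tangent to a foliation, see the account in
\cite[sect.~3.1]{Liu26}. Rational chain connectedness in positive
characteristic is also the subject of the recent preprint
\cite{JLR26}. We have not been able to compare its arguments with
those of Section~\ref{sec:deform}, and claim no priority over it.

\end{document}
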